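\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\ri}{\mathrm i}
\newcommand{\la}{\lambda}
\newcommand{\td}{\tilde}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fr}{\mathfrak r}
\newcommand{\cE}{\mathcal E}
\newcommand{\pr}[1]{\langle #1\rangle}

\title{Optimal local law and sharp rigidity for\\ Dyson Brownian motion for all $\beta>0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

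\begin{document}
\maketitle

\begin{abstract}
We prove a local law without logarithmic corrections for Dyson Brownian motion with any $\beta>0$, a $C^{1,1}$ potential and general initial data. The error in the Stieltjes transform is sub-Gaussian on the scale $1/(N\Im z)$ at every point of the upper half plane. The estimate holds for times of order one, and for all times if the potential is uniformly convex. For bounded initial data and $t>0$, the maximal deviation of the counting function is shown to be $(\pi^{-1}\sqrt{2/\beta}+o(1))\log N$. We also obtain the mesoscopic central limit theorem in the whole range $N^{-1}\ll\eta\ll t$.
\end{abstract}

\section{Introduction}

Dyson \cite{Dy} found that the eigenvalues of a Hermitian matrix with Brownian entries form an autonomous diffusion. With an inverse temperature $\beta>0$ and a potential $V$, this diffusion becomes the $\beta$-Dyson Brownian motion ($\beta$-DBM)
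\begin{equation}\label{DBM}
d\la_i=\sqrt{\frac{2}{\beta N}}\,dB_i+\frac1N\sum_{j\ne i}\frac{dt}{\la_i-\la_j}-\frac12V'(\la_i)\,dt,\qquad \la_1\le\dots\le\la_N,
\end{equation}
where the $B_i$ are independent Brownian motions. The empirical measure $\td\mu_t=N^{-1}\sum_i\delta_{\la_i(t)}$ follows the solution $\mu_t$ of a McKean--Vlasov equation with $\mu_0=\td\mu_0$ \cite{CL,LLX}. The accuracy of this approximation is usually measured in three ways.
\begin{enumerate}
\item A \emph{local law} compares the Stieltjes transforms $\td m_t$ and $m_t$ of the two measures at $z=E+\ri\eta$.
\item A \emph{rigidity estimate} bounds the centered counting function $h_t(x)=N(\td\mu_t-\mu_t)((x,\infty))$.
\item A \emph{mesoscopic central limit theorem} identifies the fluctuations on a scale $\eta$.
\end{enumerate}

For general initial data and potentials, all three were established by Huang and Landon \cite{HL}. They assume $\beta\ge1$, $V\in C^4$ with $V''$ bounded below, and $t\ll(\log N)^{-2}$. They prove $|\td m_t-m_t|\le(\log N)^{2+\delta}/(N\eta)$ on a domain where $N\eta\Im m_t\gtrsim(\log N)^{3+\delta}$, and rigidity up to $(\log N)^{3+\delta}$ indices. Their central limit theorem, for regular initial data, needs $\eta\gg(\log N)^{4+2\delta}/N$. For $V=0$, rigidity up to $(\log N)^5$ indices for polynomially long times is recorded in \cite{AgH}. Mesoscopic fluctuations for $\beta=2$ and quadratic $V$ were studied earlier in \cite{DJ}. Later work out of equilibrium concerns regular edges \cite{AdH,AgH,HXX} and the absence of outliers \cite{HX}; the paper \cite{HXX} allows all $\beta>0$ with analytic $V$. To our knowledge the bounds of \cite{HL} have remained the best ones for general initial data.

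More is known at equilibrium. For one-cut $\beta$-ensembles with analytic potential, Bourgade, Mody and Pain \cite{BMP} proved a local law with no logarithmic loss. The sharp constant in the rigidity estimate was found by Claeys, Fahs, Lambert and Webb \cite{CFLW} for $\beta=2$, and by Bourgade, Lopatto and Zeitouni \cite{BLZ} for general $\beta$ and for Wigner matrices. Variance bounds for bulk test functions in $H^{1/2+\varepsilon}$ appear in \cite{LS,Zh}.

Our first result, Theorem \ref{t:law}, gives a local law of this strength for the dynamics, with no regularity assumption on the initial data. For every $\beta>0$,
\begin{equation}\label{e:intro}
\bP\Big(\Big|\sum_if(\la_i(t))-N\int f\,d\mu_t\Big|>u\|f\|_*\Big)\le Ce^{-cu^2},\qquad 0\le u\le\sqrt N,
\end{equation}
where, for absolutely continuous $f$,
\[
\|f\|_*=\|f'\|_{L^1}+|f|_{1/2},\qquad |f|_{1/2}^2=\iint\Big|\frac{f(x)-f(y)}{x-y}\Big|^2dx\,dy .
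\]
This seminorm is invariant under translations and dilations, so \eqref{e:intro} covers all locations and scales. In particular $N\eta|\td m_t(z)-m_t(z)|$ is of order at most one for every $z\in\C_+$. The derivative $V'$ need only be locally Lipschitz, with $V''$ bounded below. The time may be of order one, and is unrestricted if $V$ is uniformly convex or zero.

Our second result, Theorem \ref{t:rig}, is rigidity with the sharp constant: for all bounded initial data and $t>0$,
\[
\frac{\sup_x|h_t(x)|}{\log N}\longrightarrow\frac1\pi\sqrt{\frac2\beta}\qquad\text{in probability.}
\]
For non-convex $V$ these estimates can fail as $t\to\infty$, but Theorem \ref{t:long} shows that the error grows at most linearly in $t$ when $V''$ is bounded. Finally, Theorem \ref{t:clt} gives the mesoscopic central limit theorem with no logarithmic restriction on the scale. We do not determine the second order term of $\sup|h_t|$, and we do not recover the finer edge and outlier results cited above.

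We use the method of characteristics of \cite{HL,Bo}. As in \cite{BLZ,LS}, the main observable is the logarithm of the characteristic polynomial. Three ingredients remove the logarithms. An energy inequality, which is a form of Hadamard's variational formula, bounds the martingale term by $\|f\|_*$. A Lyapunov function for the Riccati equation of $m_t'$ shows that the It\^o correction is bounded along every characteristic. The nonlinear term is handled by a downward induction on the number of particles $N\eta\Im m_t(z)$ seen from $z$. The potential only produces test functions of bounded $\|\cdot\|_*$ seminorm, so a single application of Gronwall's inequality closes the argument.

Section \ref{s:back} contains the background and the deterministic estimates. Section \ref{s:rig} states the local law and rigidity theorems and proves them for bounded times. Long times are treated in Section \ref{s:long}, and the central limit theorem in Section \ref{s:clt}.

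Throughout, $N\ge2$, and $C,c$ are positive constants whose dependence is specified in Assumption \ref{a:main}. We write $X\asymp Y$ if $cY\le X\le CY$, and $\pr{\mu,f}=\int f\,d\mu$. For a random variable $Z$, $\|Z\|_p$ is the $L^p$ norm and $\|Z\|_\psi=\sup_{p\ge2}\|Z\|_p/\sqrt p$. Thus $\|Z\|_\psi\le1$ implies $\bP(|Z|>u)\le Ce^{-cu^2}$. Quadratic variations are denoted by square brackets. For continuous martingales started at zero we use the Burkholder--Davis--Gundy (BDG) inequality in the form $\|\sup_{s\le t}|M_s|\|_p\le C\sqrt p\,\|[M]_t^{1/2}\|_p$, $p\ge2$, with $C$ absolute \cite{BY}.

\section{Background on $\beta$-DBM}\label{s:back}

Put $b=V'/2$. The initial data are deterministic and may have repeated points.

\begin{assumption}\label{a:main}
We have $\beta>0$, $b$ is locally Lipschitz, and one of the following holds.
\begin{enumerate}
\item[(A)] $b$ is $L$-Lipschitz on $\R$, the initial data are arbitrary, and $Lt\le T$.
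\item[(B)] $b'\ge\kappa$ a.e.\ for some $\kappa\in\R$, $\max_i|\la_i(0)|\le\fa$, and $t\le T$.
\item[(C)] $b'\ge\kappa$ a.e.\ for some $\kappa>0$, $\max_i|\la_i(0)|\le\fa$, and $t\ge0$ is arbitrary.
\end{enumerate}
Constants depend only on $(\beta,T)$ in case (A), on $(\beta,V,\fa,T)$ in case (B), and on $(\beta,V,\fa)$ in case (C).
\end{assumption}

Case (B) contains the setting of \cite{HL}. For Lipschitz $b$ and any $\beta>0$, equation \eqref{DBM} has a unique ordered strong solution, along which each $|\la_i-\la_j|^{-1}$ is locally integrable in time \cite[Theorem 3.1]{CL}. For $\beta\ge1$ there are no collisions at positive times. The McKean--Vlasov equation for a weakly continuous family of probability measures is
\begin{equation}\label{MV}
\partial_t\pr{\mu_t,f}=Q_f(\mu_t)-\pr{\mu_t,bf'},\qquad Q_f(\mu)=\frac12\iint\frac{f'(x)-f'(y)}{x-y}\,d\mu(x)d\mu(y),
\end{equation}
for $f\in C_c^2$. For Lipschitz $b$ it extends, by dominated convergence, to all $f\in C^2$ with $f$, $(1+|x|)f'$ and $f''$ bounded. A solution with $\mu_0=\td\mu_0$ exists if $b$ is smooth and Lipschitz (\cite{LLX}, see \cite[Section 2]{HL}). For general Lipschitz $b$ one mollifies $b$ and takes a subsequential limit; the approximate solutions are equicontinuous and have locally bounded second moments.

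The proof of Theorem \ref{t:law} in case (A) works for any solution $\mu_t$. Let $n$ be a multiple of $N$, repeat each initial particle $n/N$ times, and run \eqref{DBM} with $n$ particles. We call this the \emph{$n$-particle approximation}. By that theorem its empirical measure converges in probability to $\mu_t$ as $n\to\infty$. Hence $\mu_t$ is unique and depends measurably on the initial data. These facts are used only after case (A) has been proved.

\begin{lemma}\label{l:conf}
In cases (B) and (C) the solution of \eqref{DBM} does not explode, and
\[
\bP\Big(\sup_{s\in I}\max_i|\la_i(s)|\ge\fr\Big)\le e^{-N}.
\]
Here $I=[0,T]$ in case (B), and $I$ is any unit interval in case (C). The constant $\fr$ depends only on $\beta,\kappa,b(0),\fa$, and on $T$ in case (B).
\end{lemma}

\begin{proof}
Let $I_i(x)=N^{-1}\sum_{j\ne i}(x_i-x_j)^{-1}$. The rescaled zeros $\xi_1<\dots<\xi_N$ of the Hermite polynomial lie in $[-2,2]$ and satisfy $I_i(\xi)=\xi_i/2$. Choose $r(s)\ge\fa+2$ with $\dot r+\kappa r\ge1+|b(0)|+2|\kappa|$, taking $r$ constant if $\kappa>0$. Set $y_i=\la_i-\xi_i-r$. Then
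\[
\sum_iy_i^+\big(I_i(\la)-I_i(\xi)\big)=-\frac1N\sum_{i<j}\frac{(y_i^+-y_j^+)(y_i-y_j)}{(\la_i-\la_j)(\xi_i-\xi_j)}\le0 .
\]
If $y_i>0$, then $\la_i>0$, so $\xi_i/2-b(\la_i)-\dot r\le-\kappa y_i$. By It\^o's formula, $U=(1+\sum_i(y_i^+)^2)^{1/2}$ satisfies, up to the explosion time,
\[
dU\le(-\kappa U+|\kappa|+1/\beta)\,ds+d\mathcal N,\qquad U_0=1,
\]
where $\mathcal N$ is a martingale with $d[\mathcal N]\le2\,ds/(\beta N)$. Multiply by $e^{\kappa s}$ and apply the exponential martingale inequality to $\int e^{\kappa s}d\mathcal N$. This shows that $U$ stays finite and that $\sup_IU\le C$ with probability at least $1-e^{-N}/2$. This bounds $\la_N$ from above, and $\la_1$ is treated symmetrically.
\end{proof}

The \emph{cut-off drift} equals $b$ on $[-\fr,\fr]$ and is continued affinely with slope $|\kappa|$. It is Lipschitz, and Lemma \ref{l:conf} applies to it with the same $\fr$. By the $n$-particle approximation, the corresponding $\mu_t$ is supported in $[-\fr,\fr]$. It therefore solves \eqref{MV} for the original $b$, and this is the solution meant in cases (B) and (C). In case (B) the two particle systems agree with probability at least $1-e^{-N}$. Thus case (B) of each result below reduces to case (A).

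\subsection{Characteristics of the limiting equation}

In this subsection $b$ is $L$-Lipschitz, $Lt\le T$, and $\mu_s$ is any solution of \eqref{MV}. For $z=E+\ri\eta\in\C_+$ put
\[
a_z(x)=\frac1{x-z},\qquad P_z=\Im a_z=\eta|a_z|^2,\qquad m_s(z)=\pr{\mu_s,a_z},\qquad K_s(z)=N\eta\Im m_s(z)\le N .
\]
The characteristic $z_s=E_s+\ri\eta_s$ ending at $z$ is the solution of
\begin{equation}\label{e:char}
\dot z_s=-m_s(z_s)-b(E_s),\qquad z_t=z .
\end{equation}
Since $\eta_s$ increases as $s$ decreases, it exists on all of $[0,t]$ and is continuous in $z$. Along it we define
\[
\varrho_s=\Im m_s(z_s)=-\dot\eta_s,\qquad \omega_s=\frac{\varrho_s}{\eta_s}=\pr{\mu_s,|a_{z_s}|^2},\qquad q_k(s)=\frac{\eta_s^k}{\varrho_s}\pr{\mu_s,a_{z_s}^{k+1}}\quad(k\ge1).
\]
Note that $|q_k|\le1$. We write $q=q_1=m_s'(z_s)/\omega_s$.

\begin{proposition}\label{p:char}
For $0\le s\le t$ the following hold.
\begin{enumerate}
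\item[(i)] $|\dot\varrho_s|\le2L\varrho_s$. Consequently $\eta_s\asymp\eta+(t-s)\varrho_t$, $K_s(z_s)\ge e^{-2T}K_t(z)$, and
\[
\int_0^t\frac{ds}{N\eta_s^2}\le\frac C{K_t(z)},\qquad \int_s^t\omega_r\,dr=\log\frac{\eta_s}{\eta}\le\log\frac{K_s(z_s)}{K_t(z)}+2T .
\]
\item[(ii)] $\Im m_t\le C/\sqrt t$, so $\mu_t$ has a density bounded by $C/\sqrt t$.
\item[(iii)] $\dot q_k=\omega_s\big(\frac{k+1}2\sum_{j=1}^kq_jq_{k+1-j}-kq_k\big)+e_k$, where $|e_k|\le(k+3)L$.
\item[(iv)] $\int_0^t\omega_s|q||1-q|\,ds\le C$. In particular $\int_0^t\big(|\Im m_s'(z_s)|+\omega_s(\Re q)^-\big)ds\le C$.
\item[(v)] $2\pr{\mu_s,P_{z_s}^2}=\omega_s(1-\Re q)$, and $1-\Re q\ge c(\varrho_s\sqrt s)^3$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{MV}, $\partial_sm_s=m_sm_s'+\pr{\mu_s,ba_z^2}$. Hence the Taylor coefficients $c_k=\pr{\mu_s,a_{z_s}^{k+1}}$ of $m_s$ at $z_s$ satisfy
\begin{equation}\label{e:ck}
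\dot c_k=\frac{k+1}2\sum_{j=1}^kc_jc_{k+1-j}+(k+1)\pr{\mu_s,(b-b(E_s))a_{z_s}^{k+2}},\qquad k\ge0 .
\end{equation}
For $k=0$, the bound $|x-E||\Im a_z^2|\le2P_z$ gives $|\dot\varrho_s|\le2L\varrho_s$. The rest of (i) follows from $\dot\eta_s=-\varrho_s$. Next, $1\ge\eta_0\varrho_0\ge ct\varrho_t^2$, which is (ii). The last term of \eqref{e:ck} is at most $(k+1)L\varrho_s/\eta_s^k$ in modulus, and (iii) follows.

For $k=1$, (iii) reads $\dot q=\omega_sq(q-1)+e_1$. So for a.e.\ $s$,
\begin{equation}\label{e:absq}
\partial_s|q|\le-\omega_s|q|(1-\Re q)+4L,\qquad \partial_s|1-q|\ge\omega_s|1-q|\Re q-4L .
\end{equation}
On the closed unit disc,
\[
3|q|(1-\Re q)+|1-q|\Re q\ge\tfrac12|q||1-q| .
\]
Indeed, if $\Re q\ge1/2$ the second term suffices. Otherwise $|1-q|^2\le2(1-\Re q)\le4(1-\Re q)^2$, so the first term is at least $\frac32|q||1-q|$. The bounded function $\Psi=3|q|-|1-q|$ therefore satisfies $\dot\Psi\le-\frac12\omega_s|q||1-q|+16L$. Integration gives (iv), since $|\Im q|$ and $(\Re q)^-$ are at most $\min(|q|,|1-q|)\le2|q||1-q|$.

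The identity in (v) follows from $2P_z^2=|a_z|^2-\Re a_z^2$. By H\"older's inequality and (ii),
\[
\varrho_s^4\le\pr{\mu_s,P_{z_s}^2}\pr{\mu_s,P_{z_s}^{2/3}}^3\le Cs^{-3/2}\eta_s\pr{\mu_s,P_{z_s}^2},
\]
which gives the inequality.
\end{proof}

For characteristics ending at $z$ and $w$, define
\[
\Sigma(z,w)=\frac2\beta\int_0^t\pr{\mu_s,P_{z_s}P_{w_s}}\,ds .
\]
Call a finite real signed measure $\alpha$ \emph{neutral} if it has total mass zero and compact support in $\C_+$. Its total variation is denoted by $|\alpha|$, and its energy is
\[
\cE(\alpha)=-\iint\log|z-\bar w|\,d\alpha(z)d\alpha(w)=\int_0^\infty\Big|\int e^{\ri\xi z}d\alpha(z)\Big|^2\frac{d\xi}\xi\ge0 .
\]
The second expression comes from Frullani's integral.

\begin{proposition}\label{p:energy}
If $\alpha$ is neutral, then $\iint\Sigma\,d\alpha\,d\alpha\le\frac2\beta\big(\cE(\alpha)+T|\alpha|^2\big)$.
\end{proposition}

\begin{proof}
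By \eqref{e:char}, $-\partial_s\log|z_s-\bar w_s|$ differs from $\Re\pr{\mu_s,a_{z_s}\overline{a_{w_s}}}$ by at most $L$. If $\alpha_s$ is the image of $\alpha$ under $z\mapsto z_s$, it follows that
\[
\partial_s\cE(\alpha_s)+L|\alpha|^2\ge\Big\langle\mu_s,\Big|\int a_{z_s}d\alpha(z)\Big|^2\Big\rangle\ge\Big\langle\mu_s,\Big(\int P_{z_s}d\alpha(z)\Big)^2\Big\rangle .
\]
Integrate over $[0,t]$ and use $\cE(\alpha_0)\ge0$.
\end{proof}

\section{Local law and rigidity of $\beta$-DBM}\label{s:rig}

Let $\nu_t=N(\td\mu_t-\mu_t)$, so that $h_t(x)=\nu_t((x,\infty))$. In the next two theorems $u\ge0$ is arbitrary in case (A), and $0\le u\le\sqrt N$ in cases (B) and (C).

\begin{theorem}\label{t:law}
Under Assumption \ref{a:main}, every $f$ with $\|f\|_*<\infty$ satisfies
\[
\bP\big(|\pr{\nu_t,f}|>u\|f\|_*\big)\le Ce^{-cu^2}.
\]
In particular, for every $z\in\C_+$,
\[
\bP\Big(|\td m_t(z)-m_t(z)|>\frac u{N\Im z}\Big)\le Ce^{-cu^2}.
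\]
\end{theorem}

\begin{theorem}\label{t:rig}
Suppose Assumption \ref{a:main} holds, and let $\sigma_N=\pi^{-1}\sqrt{(\log N)/\beta}$.
\begin{enumerate}
\item[(i)] For every $x\in\R$, $\bP\big(|h_t(x)|>u(\sigma_N+C)\big)\le Ce^{-u^2/2}$. Moreover,
\[
\bP\Big(\sup_x|h_t(x)|>1+u(\sigma_N+C)\Big)\le CNe^{-u^2/2}.
\]
\item[(ii)] Fix $t_0>0$. In cases (B) and (C), for either sign,
\[
\frac{\sup_x(\pm h_t(x))}{\log N}\longrightarrow\frac1\pi\sqrt{\frac2\beta}
\]
in probability as $N\to\infty$, uniformly in the initial data and in the allowed times $t\ge t_0$.
\end{enumerate}
\end{theorem}

For comparison with \cite{HL} we record a version that is simultaneous in $t$ and $z$. The classical locations are $\gamma_i(t)=\inf\{x:\mu_t((-\infty,x])\ge i/N\}$ for $0<i<N$, with $\gamma_i=-\infty$ for $i\le0$ and $\gamma_i=+\infty$ for $i\ge N$.

\begin{corollary}\label{c:sim}
In case (B), for each $D>0$ there is $C_D$ such that the following holds for large $N$ with probability at least $1-N^{-D}$. For all $t\le T$, all $z$ with $|z|\le N^D$ and $\Im z\ge N^{-D}$, and all $i$,
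\[
|\td m_t(z)-m_t(z)|\le\frac{C_D\sqrt{\log N}}{N\Im z},\qquad \gamma_{i-k}(t)-N^{-D}\le\la_i(t)\le\gamma_{i+k}(t)+N^{-D},
\]
where $k=\lceil C_D\log N\rceil$.
\end{corollary}

\begin{remark}
By Theorem \ref{t:clt}, the rate $1/(N\Im z)$ is optimal and the term $|f|_{1/2}$ cannot be dropped from $\|f\|_*$. For $\beta\ne2$ the term $\|f'\|_{L^1}$ cannot be dropped either. Indeed, $V=0$, $\la(0)=0$ and $t=1$ give the Gaussian $\beta$-ensemble. There the limit of $\E\nu_t$ has atoms at $\pm2$ \cite{Jo}, so it is not bounded with respect to $|\cdot|_{1/2}$.
\end{remark}

In the rest of this section we work in case (A) with $t>0$. Case (C) is proved in Section \ref{s:long}.

\subsection{Test functions and observables}

We use three elementary facts about $\|\cdot\|_*$. First, $\pr{\nu_t,f}=\int f'h_t$, so $|\pr{\nu_t,f}|\le N\|f\|_*$. Second,
\begin{equation}\label{e:bump}
f(\pm\infty)=0\ \text{ and }\ |f'|\le P_z\qquad\Longrightarrow\qquad\|f\|_*\le C,
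\end{equation}
because after rescaling to $z=\ri$ such an $f$ is bounded in $H^1$. Third, $C_c^\infty$ is dense modulo constants. To see this for real $f$, note that $|f|_{1/2}<\infty$ forces $f(+\infty)=f(-\infty)$, and take this value to be $0$. The compactly supported functions $\operatorname{sgn}(f)(|f|-\varepsilon)^+$ converge to $f$ by dominated convergence, and they can be mollified.

For $z=E+\ri\eta$ let $\vartheta_z(x)=\arctan((x-E)/\eta)=\Im\log(x-z)+\pi/2$, and set
\[
H_s(z)=\pr{\nu_s,\vartheta_z},\qquad X_s(z)=\pr{\nu_s,a_z},\qquad Y_s(z)=\eta X_s(z).
\]
Then $|Y_s|\le2N$, and $H_s$ is harmonic with $\partial_EH_s=-\Im X_s$ and $\partial_\eta H_s=-\Re X_s$. Let $Y_s^*(z)$ be the mean of $|Y_s|$ over the circle $\Gamma_z=\{w:|w-z|=\eta/2\}$. The next lemma is deterministic, and we omit the time.

\begin{lemma}\label{l:det}
Let $z=E+\ri\eta$ and $w$ be points of $\C_+$.
\begin{enumerate}
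\item[(a)] $K(E+\ri\eta)$ is nondecreasing in $\eta$ and tends to $N$. On $\Gamma_z$ we have $K\ge K(z)/9$.
\item[(b)] If $z'=E+\ri\eta'$ with $\eta'\ge\eta$, then $|Y(z)|\le2|Y(z')|+2K(z')$.
\item[(c)] $|H(z)-\pi h(E)|\le C(K(z)+|Y(z)|)$.
\item[(d)] $|Y(z)|+\eta^2|X'(z)|\le CY^*(z)$, and $|\pr{\nu,P_zP_w}|\le C(Y^*(z)+Y^*(w))/(\Im z\Im w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from $K(z)=N\pr{\mu,\eta^2|a_z|^2}$. The function $\td K=N\eta\Im\td m=K+\Im Y$ is likewise nondecreasing in $\eta$. So $|X'(E+\ri y)|\le(K+\td K)(z')/y^2$ for $y\le\eta'$, and integration over $[\eta,\eta']$ gives (b).

For (c), put $v=(x-E)/\eta$, note that $\pr{\nu,v/(1+v^2)}=\Re Y(z)$, and use
\[
\Big|\arctan v+\frac\pi2-\pi\mathbf 1_{v>0}+\frac v{1+v^2}\Big|=\int_{|v|}^\infty\frac{2\,dr}{(1+r^2)^2}\le\frac\pi{1+v^2}.
\]

The first bound in (d) is Cauchy's formula on $\Gamma_z$. For the second, assume $\Im w\le\eta$ and write
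\begin{equation}\label{e:PP}
\pr{\nu,P_zP_w}=\frac12\Re\bigg[\frac{X(z)-\overline{X(w)}}{z-\bar w}-\frac{X(z)-X(w)}{z-w}\bigg].
\end{equation}
The first quotient is bounded directly, and so is the second if $|z-w|\ge\eta/4$. Otherwise apply Cauchy's formula on $\Gamma_z$ to the second quotient.
\end{proof}

Let $\theta=1/\beta-1/2$. By It\^o's formula and \eqref{MV},
\begin{equation}\label{e:ito}
d\pr{\nu_s,f}=\sqrt{\frac2{\beta N}}\sum_if'(\la_i)\,dB_i+\Big(NQ_f(\td\mu_s)-NQ_f(\mu_s)-\pr{\nu_s,bf'}+\theta\pr{\td\mu_s,f''}\Big)ds .
\end{equation}
We apply this to $\vartheta_{z_s}$ and $a_{z_s}$, for which $Q_f$ equals $-\frac12\Im m^2$ and $mm'$ respectively. Taking \eqref{e:char} into account, we get
\begin{align}
dH_s(z_s)&=dM^z_s-\Big(\frac{\Im[X_s(z_s)^2]}{2N}+\pr{\nu_s,\varphi_{z_s}}+\theta\Im\td m_s'(z_s)\Big)ds,\label{e:dH}\\
dX_s(z_s)&=-\sqrt{\frac2{\beta N}}\sum_ia_{z_s}(\la_i)^2dB_i+\Big(X_s(z_s)\td m_s'(z_s)+\frac{\pr{\nu_s,\chi_{z_s}}}{\eta_s}+2\theta\pr{\td\mu_s,a_{z_s}^3}\Big)ds,\label{e:dX}
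\end{align}
where
\[
M^z_s=\sqrt{\frac2{\beta N}}\sum_i\int_0^sP_{z_r}(\la_i(r))\,dB_i(r),\qquad\varphi_z=(b-b(E))P_z,\qquad\chi_z=\eta(b-b(E))a_z^2 .
\]
The functions $\varphi_z$ and $\chi_z$ vanish at infinity and have derivatives bounded by $3LP_z$. By \eqref{e:bump},
\begin{equation}\label{e:pot}
\|\varphi_z\|_*+\|\chi_z\|_*\le CL .
\end{equation}

\subsection{Proof of Theorem \ref{t:law}}\label{s:lawproof}

Define
\[
A(t)=\sup_{s\le t}\ \sup_{\|f\|_*\le1}\|\pr{\nu_s,f}\|_\psi\le N,\qquad\Theta=\Theta(t)=1+L\int_0^tA(s)\,ds .
\]
We will show that $A(t)\le C\Theta(t)$. Since $\Theta$ is nondecreasing, each estimate proved at time $t$ also holds at earlier times with the same $\Theta$. Put $R=9e^{2T}$.

\begin{proposition}\label{p:dec}
Let $p\ge2$, $k\ge\sqrt p$ and $y\ge0$. Suppose that $\|Y_s(w)\|_{2p}\le y$ whenever $s\le t$ and $K_s(w)\ge k/R$. Put $\Delta=\sqrt p\,\Theta+y^2/k$ and $\mathcal D=\{z:K_t(z)\ge k\}$. Then:
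\begin{enumerate}
\item[(i)] For $z,w\in\mathcal D$, $\|H_t(z)-M_t^z\|_p\le C\Delta$ and $\|[M^z,M^w]_t-\Sigma(z,w)\|_p\le Cy/k$.
\item[(ii)] For neutral $\alpha$ supported in $\mathcal D$, $\|\int H_t\,d\alpha\|_p\le C\sqrt{p\,\cE(\alpha)}+C|\alpha|\Delta$.
\item[(iii)] If $K_t(z)\ge9k$, then $\|Y_t(z)\|_p\le C\Delta$.
\end{enumerate}
\end{proposition}

\begin{proof}
Note that $\sqrt p\,y/k\le(p+y^2)/k\le\Delta$. For $z\in\mathcal D$, Proposition \ref{p:char}(i) and Lemma \ref{l:det}(a) give
\[
\|Y_s^*(z_s)\|_{2p}\le y,\qquad\int_0^t\frac{ds}{N\eta_s^2}\le\frac Ck .
\]
Integrate \eqref{e:dH}, using $H_0=0$. In $L^p$, the first drift term contributes at most $Cy^2/k$, by Lemma \ref{l:det}(d). The second contributes at most $C\sqrt p\,\Theta$, by \eqref{e:pot}. In the third write $\td m_s'=m_s'+X_s'/N$. By Proposition \ref{p:char}(iv) and Lemma \ref{l:det}(d) it contributes at most $C+Cy/k$. Moreover,
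\begin{equation}\label{e:qv}
[M^z,M^w]_t-\Sigma(z,w)=\frac2{\beta N}\int_0^t\pr{\nu_s,P_{z_s}P_{w_s}}\,ds ,
\end{equation}
and Lemma \ref{l:det}(d) and the Cauchy--Schwarz inequality bound the $L^p$ norm of this by $Cy/k$. This proves (i).

By (i), Proposition \ref{p:energy} and BDG, the martingale $\int M^z\,d\alpha(z)$ has $L^p$ norm at most $C\sqrt p\,(\cE(\alpha)^{1/2}+|\alpha|(1+y/k))$. This gives (ii).

Finally, since $H_t$ is harmonic,
\[
\eta\nabla H_t(z)=\frac2\pi\int_0^{2\pi}H_t\big(z+\tfrac\eta2e^{\ri\phi}\big)(\cos\phi,\sin\phi)\,d\phi .
\]
Each component is the integral of $H_t$ against a neutral measure on $\Gamma_z\subset\mathcal D$ with $|\alpha|\le C$. Its energy is at most $C$, because $\eta\le|w-\bar w'|\le3\eta$ on $\Gamma_z$. So (iii) follows from (ii).
\end{proof}

The conclusion (iii) holds on a smaller domain than the hypothesis. In the next proof we recover the lost domain by following \eqref{e:dX} over a bounded number of dyadic scales.

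\begin{proposition}\label{p:Y}
For all $s\le t$ and $z\in\C_+$ we have $\|Y_s(z)\|_\psi\le C\Theta$.
\end{proposition}

\begin{proof}
Let
\[
B(\Lambda)=\sup\big\{\|Y_s(z)\|_p/\sqrt p:\ s\le t,\ p\ge2,\ K_s(z)\ge\Lambda\sqrt p\big\},
\]
with $\sup\emptyset=0$, so that $B(\Lambda)=0$ for $\Lambda\ge N$. We claim that, for a constant $C_0\ge1$,
\begin{equation}\label{e:rec}
B(\Lambda/2)\le C_0\big(\Theta+B(\Lambda)^2/\Lambda\big),\qquad\Lambda\ge1 .
\end{equation}
Fix $p\ge2$. Proposition \ref{p:dec} applies with $k=R\Lambda\sqrt{2p}$ and $y=\sqrt{2p}\,B(\Lambda)$, and then $\Delta\le\sqrt p\,(\Theta+B(\Lambda)^2/\Lambda)$. In view of its part (iii), it suffices to prove $\|Y_t(z)\|_p\le C\Delta$ when $\Lambda\sqrt p/2\le K_t(z)<9k$.

Let $s_0$ be the last time $s\le t$ with $K_s(z_s)\ge9k$, or $s_0=0$ if there is none. This time is deterministic, and in both cases $\|Y_{s_0}(z_{s_0})\|_p\le C\Delta$. On $[s_0,t]$, Proposition \ref{p:char}(i) gives
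\[
K_s(z_s)\asymp k,\qquad\eta_s\asymp\eta,\qquad\int_{s_0}^t\omega_s\,ds\le C .
\]
Let $\sigma=t\wedge\inf\{s\ge s_0:|Y_s(z_s)|\ge9k\}$. For $s_0\le s<\sigma$,
\[
\pr{\td\mu_s,|a_{z_s}|^2}=\frac{K_s(z_s)+\Im Y_s(z_s)}{N\eta_s^2}\le C\omega_s .
\]
Multiplying \eqref{e:dX} by the constant $\eta$, we obtain for $s_0\le s\le\sigma$
\[
\eta|X_s(z_s)|\le|Y_{s_0}(z_{s_0})|+|\mathcal N_s|+\int_{s_0}^t|\pr{\nu_r,\chi_{z_r}}|\,dr+C+C\int_{s_0}^s\omega_r\,\eta|X_r(z_r)|\,dr .
\]
Here $\mathcal N$ is the stopped martingale term, whose real and imaginary parts have quadratic variation at most $C$. Gronwall's inequality, BDG and \eqref{e:pot} give $\|Y_\sigma(z_\sigma)\|_p\le C\Delta$. By the definition of $\sigma$,
\[
\min(|Y_t(z)|,9k)\le|Y_\sigma(z_\sigma)| .
\]
If $9k<N$, choose $z'$ vertically above $z$ with $K_t(z')=9k$. Lemma \ref{l:det}(b) gives
\[
|Y_t(z)|\le2\min(|Y_t(z)|,9k)+2|Y_t(z')|,
\]
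and $\|Y_t(z')\|_p\le C\Delta$. If $9k\ge N$, the same inequality holds without the last term, since $|Y_t|\le2N$. This proves \eqref{e:rec}.

Put $\Lambda_0=4C_0^2\Theta$. If $\Lambda\ge\Lambda_0$ and $B(\Lambda)\le2C_0\Theta$, then $B(\Lambda/2)\le2C_0\Theta$ by \eqref{e:rec}. Descending from a value $2^j\Lambda_0\ge N$, we find $B(\Lambda_0)\le2C_0\Theta$. Points with $K_s(z)<\Lambda_0\sqrt p$ are covered by Lemma \ref{l:det}(b) with $K_s(z')=\Lambda_0\sqrt p$, or by $|Y_s|\le2N$ if $\Lambda_0\sqrt p\ge N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:law} in cases (A) and (B)]
Let $f\in C_c^\infty$ be real with $\|f\|_*\le1$. Let $p\ge2$ and $k=\Theta\sqrt p$. We show that $\|\pr{\nu_t,f}\|_p\le Ck$, and may assume $4k<N$. Define a local smoothing scale by
\[
\ell(x)=\inf\{\Im w+|x-\Re w|:\ K_t(w)\ge4k\},\qquad z(x)=x+\ri\ell(x).
\]
The function $\ell$ is $1$-Lipschitz, and it is positive by Proposition \ref{p:char}(ii). Moreover,
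\[
k\le K_t(z(x))\le4k .
\]
The upper bound holds because $K_t(x+\ri y)<4k$ for $y<\ell(x)$. For the lower bound, let $K_t(w)\ge4k$ and $y=\Im w+|x-\Re w|$. Then $K_t(x+\ri y)\ge K_t(\Re w+\ri y)/4\ge k$, and we let $y$ tend to $\ell(x)$.

Let $\alpha$ be the image of $f'(x)dx$ under $x\mapsto z(x)$. It is neutral and $|\alpha|\le1$. By Lemma \ref{l:det}(c) and Proposition \ref{p:Y},
\[
\Big\|\pi\pr{\nu_t,f}-\int H_t\,d\alpha\Big\|_p\le Ck .
\]
The Green function $\log|z-\bar w|-\log|z-w|$ of $\C_+$ is a positive definite kernel, and $1\le|z(x)-z(y)|/|x-y|\le\sqrt2$. Therefore
\[
\cE(\alpha)\le-\iint\log|z-w|\,d\alpha\,d\alpha\le-\iint\log|x-y|\,f'(x)f'(y)\,dx\,dy+1=\tfrac12|f|_{1/2}^2+1 ,
\]
the last step by Plancherel's theorem. By Proposition \ref{p:Y} we may take $y=Ck$ in Proposition \ref{p:dec}(ii), which yields $\|\int H_t\,d\alpha\|_p\le Ck$.

By density, $A(t)\le C(1+L\int_0^tA(s)\,ds)$ whenever $Lt\le T$. Gronwall's inequality gives $A(t)\le C$, which is the first claim. The second follows by taking $f=\eta a_z$ and using \eqref{e:bump}.
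\end{proof}

\subsection{Proof of Theorem \ref{t:rig} and Corollary \ref{c:sim}}\label{s:rigproof}

We now know that $\Theta\le C$ and $\|Y_s(z)\|_\psi\le C$. Proposition \ref{p:dec}(i) with $k=\sqrt p$ and $y=C\sqrt p$, together with Lemma \ref{l:det}(c), gives
\begin{equation}\label{e:hM}
\|\pi h_t(E)-M_t^z\|_p\le CK_t(z),\qquad\|[M^z]_t-\Sigma(z,z)\|_p\le C\qquad\text{if }K_t(z)\ge\sqrt p,\ p\ge2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:rig}(i) in cases (A) and (B)]
Let $p=u^2/2$. Since $|h_t|\le N$, we may assume $2\le p<N^2$. Choose $z$ above $x$ with $K_t(z)=\sqrt p$. By Proposition \ref{p:char}(v), (iv) and (i),
\[
\beta\Sigma(z,z)=\int_0^t\omega_s(1-\Re q)\,ds\le\log N+C .
\]
By \eqref{e:hM} and Markov's inequality, outside an event of probability $2e^{-p}$ we have $|\pi h_t(x)-M_t^z|\le Cu$ and $[M^z]_t\le v:=\beta^{-1}\log N+C$. Also $\bP(|M_t^z|\ge u\sqrt v,\ [M^z]_t\le v)\le2e^{-u^2/2}$. This proves the first bound. As $\mu_t$ has no atoms, monotonicity of distribution functions gives
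\begin{equation}\label{e:grid}
\sup_x|h_t(x)|\le1+\max_{0<i<N}|h_t(\gamma_i(t))|,
\end{equation}
and the second bound follows by a union bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rig}(ii) in case (B)]
We use the cut-off drift, let constants depend on $t_0$, and treat $+h_t$; the other sign is identical. Put $Z=\pi\sup_xh_t(x)/\log N-\sqrt{2/\beta}$. By (i), $\E Z^+\to0$. It thus suffices to prove $\liminf\E Z\ge0$.

\emph{Step 1: choice of points.} Let $l=\sqrt{\log N}$ and $\eta=l/N$. Since $\mu_t$ is supported in $[-\fr,\fr]$, the sum of $\eta\Im m_t(x+\ri\eta)$ over $x\in\eta\mathbb Z\cap[-\fr-1,\fr+1]$ is at least $1/2$. As $\Im m_t\le C$, there are $n\asymp1/\eta$ grid points $E^1<\dots<E^n$ such that $z^i=E^i+\ri\eta$ satisfies $\Im m_t(z^i)\asymp1$. Then $K_t(z^i)\asymp l$ and $\Im z_s^i\asymp\eta+t-s$. By \eqref{e:hM} with $p=c\log N$,
\begin{equation}\label{e:step1}
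\E\max_i|\pi h_t(E^i)-M_t^{z^i}|\le Cl .
\end{equation}

\emph{Step 2: Gaussian comparison.} We adapt the interpolation of \cite{Ch}. Let $M_s=(M_s^{z^i})_{i\le n}$, and let $G_s$ be a centered Gaussian process in $\R^n$ with independent increments and covariance $\frac2\beta\int_0^s\pr{\mu_r,P_{z^i_r}P_{z^j_r}}dr$. The function $F(y)=l^{-1}\log\sum_ie^{ly_i}$ satisfies $|F(y)-\max_iy_i|\le Cl$ and $\sum_{i,j}|\partial_{ij}F|\le2l$. Apply It\^o's formula to $U(s,M_s)$, where $U(s,y)=\E F(y+G_t-G_s)$. Using Lemma \ref{l:det}(d) and $\E\max_iY_s^*(z_s^i)\le Cl$, we obtain
\begin{equation}\label{e:step2}
|\E F(M_t)-\E F(G_t)|\le\frac{Cl}N\int_0^t\E\max_{i,j}|\pr{\nu_s,P_{z_s^i}P_{z_s^j}}|\,ds\le\int_0^t\frac{Cl^2\,ds}{N(\eta+t-s)^2}\le Cl .
\end{equation}

\emph{Step 3: covariances.} On $[t/2,t]$, Proposition \ref{p:char}(v) gives $|1-q|\ge c$ along $z^i_s$. Hence $\int_{t/2}^t\omega_s|q|\,ds\le C$ by part (iv), and
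\begin{equation}\label{e:var}
\beta\Sigma(z^i,z^i)\ge\int_{t/2}^t\omega_s\,ds-C\ge(1-o(1))\log N .
\end{equation}
For $i\ne j$ let $d=|E^i-E^j|$ and $\tau=cd/\log N$. The density bound gives $|m_s(w)|\le C\log N$ for $s\ge t/2$ and $\Im w\ge1/N$. So for small $c$ we have $|E^i_s-E^j_s|\ge d/2$ on $[t-\tau,t]$. On this interval $\pr{\mu_s,P_{z^i_s}P_{z^j_s}}\le C\int P_{z^i_s}P_{z^j_s}\,dx\le C/d$. On $[0,t-\tau]$ we use $2P_zP_w\le P_z^2+P_w^2$ and Proposition \ref{p:char}(v), (iv), (i). Altogether,
\begin{equation}\label{e:cov}
\beta\Sigma(z^i,z^j)\le\log(1/\tau)+C\le\log(1/d)+\log\log N+C .
\end{equation}

\emph{Step 4: comparison with a tree.} Fix an integer $J\ge2$ and $\varepsilon\in(0,1)$, and let $r=\lfloor n^{1/J}/2\rfloor$. The indices $1+\sum_{k=1}^{J-1}d_k(2r)^{J-k}$ with digits $0\le d_k<r$ are the leaves of an $r$-ary tree of depth $J-1$. If two such indices $i,j$ first differ in digit $k$, then $|i-j|\ge(2r)^{J-k}/2$, so $|E^i-E^j|\ge N^{-k/J-o(1)}$. By \eqref{e:var} and \eqref{e:cov}, for large $N$,
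\[
\E(G_t^i-G_t^j)^2\ge2(J-k)v,\qquad v=\frac{(1-\varepsilon)\log N}{\beta J}.
\]
The right side is the corresponding quantity for the branching random walk on this tree with independent $\mathcal N(0,v)$ edge weights. The maximum of that walk is at least the value reached by following the largest edge at each level. By the Sudakov--Fernique inequality,
\[
\E\max_iG_t^i\ge(1-o(1))(J-1)\sqrt{2v\log r}=(1-o(1))\frac{J-1}J\sqrt{\frac{2(1-\varepsilon)}\beta}\,\log N .
\]
Combine this with \eqref{e:step1} and \eqref{e:step2}, and let $J\to\infty$ and $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:sim}]
Let $g$ be a smooth nondecreasing function equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Consider the test functions $\eta a_z$, with $z$ as in the statement, and $g_x=g(N^D(\cdot-x))$, with $|x|\le\fr+1$. Note that $|\pr{\nu_t,g_x}|\le\sup|h_t|$. On any grid of polynomial size in $(t,z,x)$, Theorems \ref{t:law} and \ref{t:rig}(i) give
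\[
|Y_t(z)|\le C_D\sqrt{\log N},\qquad|\pr{\nu_t,g_x}|\le C_D\log N,
\]
with probability at least $1-N^{-D}/2$. The test functions are Lipschitz in their parameters with constants polynomial in $N$. On the event of Lemma \ref{l:conf}, the drift and the rate of quadratic variation in \eqref{e:ito} are polynomially bounded as well. For a fine enough grid, the exponential martingale inequality therefore extends both bounds to all $(t,z,x)$, with an additive error $1$. Taking $x=\gamma_{i+k}(t)$ and $x=\gamma_{i-k}(t)-N^{-D}$, and enlarging $C_D$, gives the bounds on $\la_i(t)$.
\end{proof}

\section{Long times}\label{s:long}

In this section we prove case (C) of Theorems \ref{t:law} and \ref{t:rig}, and the following estimate, which needs no convexity.

\begin{theorem}\label{t:long}
Let $\beta>0$, $D>0$, and let $b$ be $L$-Lipschitz. There is $C=C(\beta,D)$ such that, for all initial data and all $t\ge0$,
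\[
\bP\Big(\sup_x|h_t(x)|>C\big(\log N+Lt\sqrt{\log N}\big)\Big)\le N^{-D}.
\]
\end{theorem}

Since $|Y_t(z)|\le\pi\sup|h_t|$, this is also a local law.

\begin{remark}
Some growth in $t$ is unavoidable. Let $\beta\ge1$, let $V$ be smooth and even with $V(x)=(|x|-10)^2/2$ for $|x|\ge1$, and start all particles at $10$. Then $\mu_t$ is a semicircle law supported in $[8,12]$ for every $t>0$. As $t\to\infty$ the particles converge in law to the $\beta$-ensemble, which is symmetric. Hence $\E h_t(0)\to-N/2$.
\end{remark}

\subsection{Smoothing and stability of the limiting equation}

For $t\ge s$, let $\mu_t^s$ be the solution of \eqref{MV} started from $\td\mu_s$ at time $s$. Let $d_\infty$ and $d_1$ be the $L^\infty$ and $L^1$ distances between distribution functions.

\begin{lemma}\label{l:smooth}
Let $b$ be $L$-Lipschitz, let $\tau>0$ with $2L\tau\le T$, and put $g(x)=N(\mu^\tau_{2\tau}-\mu_{2\tau})((x,\infty))$. Then $\|g(x)\|_\psi\le C$ for every $x$, and $\|\sup_x|g(x)|\|_p\le C\sqrt p$ for $p\ge2\vee\log N$.
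\end{lemma}

\begin{proof}
Replace $\td\mu_s$ by $\mu_s^\tau$ for $s>\tau$. Then \eqref{e:ito}--\eqref{e:dX} hold with the noise and $\theta$ multiplied by $\mathbf 1_{s\le\tau}$. In Section \ref{s:lawproof}, these two terms were estimated only through their quadratic variation and absolute value, and $\td\mu_s$ was used only as a probability measure. Proposition \ref{p:energy} remains true if the integral defining $\Sigma$ is restricted to $[0,\tau]$, since the time integrand of $\iint\Sigma\,d\alpha\,d\alpha$ is nonnegative. So \eqref{e:hM} holds at $t=2\tau$ with this $\Sigma$ and with $g$ in place of $h_t$.

Now $\omega_s\le C/(t-s)$ by Proposition \ref{p:char}(i), so $\Sigma(z,z)\le\frac2\beta\int_0^\tau\omega_s\,ds\le C$. Take $z$ above $x$ with $K_t(z)=\sqrt p$, the case $\sqrt p\ge N$ being trivial. Then \eqref{e:hM} and BDG give $\|g(x)\|_p\le C\sqrt p$. The last claim follows from \eqref{e:grid}.
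\end{proof}

\begin{proposition}\label{p:stab}
Let $\mu$ and $\mu'$ solve \eqref{MV}, each started from an empirical measure of $N$ points at a time strictly before $u$.
\begin{enumerate}
\item[(i)] If $b$ is Lipschitz, then $d_\infty(\mu_t,\mu_t')\le d_\infty(\mu_u,\mu_u')$ for $t\ge u$.
\item[(ii)] In case (C), if the initial points lie in $[-\fr,\fr]$, there is a constant $T_0$ such that
\[
d_\infty(\mu_t,\mu_t')\le Ce^{-\kappa(t-u)}d_1(\mu_u,\mu_u'),\qquad t\ge u+T_0 .
\]
\end{enumerate}
\end{proposition}

Part (i) is a version of the known comparison principle, see \cite{BDLL,AgH}. For (ii) we combine the gap coupling of \cite{AgH} with a nonlinear maximum principle in the style of \cite{CC}. A related decay estimate at equilibrium appears in \cite{BEY}.

\begin{proof}
Let $x$ and $y$ be the $n$-particle approximations of $\mu$ and $\mu'$ with $\beta=2$. Below, ``with high probability'' refers to $n\to\infty$. Fix $k\ge0$, and after time $u$ drive $x_i$ and $y_{i+k}$ by the same Brownian motion. For $i\le n-k$, the differences $D_i=y_{i+k}-x_i$ satisfy
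\begin{equation}\label{e:D}
\dot D_i=\frac1n\sum_{\substack{j\le n-k\\ j\ne i}}\frac{D_j-D_i}{(x_i-x_j)(y_{i+k}-y_{j+k})}-c_iD_i+\frac1n\sum_{j\le k}\frac1{y_{i+k}-y_j}+\frac1n\sum_{j>n-k}\frac1{x_j-x_i},
\end{equation}
where $c_i$ is a difference quotient of $b$. The off-diagonal coefficients and the last two sums are nonnegative, so this system preserves nonnegativity.

For (i), let $\delta>d_\infty(\mu_u,\mu_u')$ and $k=\lceil\delta n\rceil$. The measures $\mu_u,\mu_u'$ have no atoms, so with high probability all $D_i(u)\ge0$. Then all $D_i(t)\ge0$. Let $n\to\infty$, and exchange the roles of $\mu$ and $\mu'$.

For (ii), take $k=0$. By Lemma \ref{l:conf} there is a constant $\fr'$ that bounds the particles on any fixed time interval with high probability, and we use the drift cut off at $\fr'$. Since $c_i\ge\kappa$, equation \eqref{e:D} shows that $e^{\kappa s}\sum_i|D_i|$ and $e^{\kappa s}\max_i|D_i|$ are nonincreasing. The latter fact also shows that solutions depend continuously on their initial data.

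\emph{Step 1: gap comparison.} Let $\bar x$ have the same initial data and noise as $x$, but drift $\kappa x$ in place of $b(x)$. Put $w_i=\bar x_i-x_i$ and $k_{ij}=(n(x_i-x_j)(\bar x_i-\bar x_j))^{-1}$. Then
\[
\dot w_i=\sum_{j\ne i}k_{ij}(w_j-w_i)-\kappa w_i+b(x_i)-\kappa x_i .
\]
Consider the resulting linear system for $v_i=w_{i+1}-w_i$. Its source is nonnegative, as $b(x)-\kappa x$ is nondecreasing. The coefficient of $v_l$ in $\dot v_i$ is $\sum_{j>l}(k_{i+1,j}-k_{ij})\ge0$ for $l>i$, and $\sum_{j\le l}(k_{ij}-k_{i+1,j})\ge0$ for $l<i$. Hence $v_i\ge0$ if the initial points are distinct, and by continuity in general. So the gaps of $x$ are at most those of $\bar x$.

\emph{Step 2: gaps for the linear drift.} After running for time $s$, $\bar x$ has the law of the spectrum of $\varsigma(S+W)$. Here $\varsigma^2=(1-e^{-2\kappa s})/(2\kappa)$, $W$ is a GUE matrix with limiting spectrum $[-2,2]$, and $S$ is $e^{-\kappa s}/\varsigma$ times the diagonal matrix of initial data. The spectral measure $\rho$ of $S$ does not depend on $n$. For $s\ge T_1$, with $T_1$ a large constant, it is supported in $[-\varepsilon,\varepsilon]$ with $\varepsilon$ small.

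We use Biane's description \cite{Bi} of the free convolution of $\rho$ with the semicircle law. Let $Q=(\xi-x)^2+w(\xi)$, where $w(\xi)\ge0$ is the least value for which $\int Q^{-1}d\rho(x)\le1$. Then $\Phi(\xi)=\xi+\int(\xi-x)Q^{-1}d\rho(x)$ is a homeomorphism of $\R$, and the density at $\Phi(\xi)$ is $\sqrt{w(\xi)}/\pi$. In our case $\{w>0\}$ is an interval with endpoints $\pm1+O(\varepsilon)$. On it $\int Q^{-1}d\rho=1$, so $Q=1+O(\varepsilon)$ for $|x|\le\varepsilon$. Differentiation gives $w'=-2\xi+O(\varepsilon)$, then $\partial_\xi Q=O(\varepsilon)$, and then $\Phi'=2+O(\varepsilon)$. So the support is an interval, and the density is at least $c$ times the square root of the distance to its endpoints. The quantile function is therefore H\"older continuous with exponent $2/3$ and a uniform constant.

The spectral measure of $S+W$ converges to this free convolution, and its spectrum eventually lies in any given neighborhood of the support \cite{CDFF}. Thus the ordered eigenvalues converge uniformly to the quantiles. With Step 1, we conclude that for fixed $r_0>0$ and any fixed time $s\ge u+T_1$, with high probability
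\begin{equation}\label{e:gaps}
|x_i-x_j|+|y_i-y_j|\le Cr^{2/3}\qquad\text{whenever }r\ge r_0\text{ and }|i-j|\le rn .
\end{equation}
The constant $C$ does not depend on $r_0$.

\emph{Step 3: from $\ell^1$ to $\ell^\infty$.} Fix $\delta>d_1(\mu_u,\mu_u')$ and $r_0=2\delta/\fr'$. With high probability, $n^{-1}\sum_i|D_i|\le\delta$ and $\mathcal M:=\max_i|D_i|\le2\fr'$ after time $u$. By Fubini's theorem, with high probability \eqref{e:gaps} also holds for at least half of the times in $[u+T_1,u+T_1+1]$.

Consider such a time with $\mathcal M\ge8\delta$, and put $r=4\delta/\mathcal M\in[r_0,1/2]$. If $D_i=\mathcal M$, there are at least $rn$ indices $j$ with $|i-j|\le rn$. Keeping only these in \eqref{e:D},
\[
\dot D_i\le-cr^{-4/3}(r\mathcal M-\delta)\le-c'\delta^{-1/3}\mathcal M^{4/3}.
\]
The case $D_i=-\mathcal M$ is symmetric. So $(\delta/\mathcal M)^{1/3}$ increases at a rate bounded below at almost all such times, and $\mathcal M\le C\delta$ at time $u+T_1+1$. Hence $\mathcal M(t)\le Ce^{-\kappa(t-u)}\delta$ for $t\ge u+T_0$, where $T_0=T_1+1$. The densities of $\mu_t$ and $\mu_t'$ are bounded, by Proposition \ref{p:char}(ii) applied on $[t-1,t]$. Letting $n\to\infty$ proves (ii).
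\end{proof}

\subsection{Proofs of the long time estimates}

\begin{proof}[Proof of Theorem \ref{t:long}]
If $Lt\le2$, use Theorem \ref{t:rig}(i). Otherwise let $\tau=1/L$ and $J=\lfloor Lt\rfloor-1$, and write
\[
\td\mu_t-\mu_t=(\td\mu_t-\mu_t^{J\tau})+\sum_{j=0}^{J-1}\big(\mu_t^{(j+1)\tau}-\mu_t^{j\tau}\big).
\]
We bound $Nd_\infty$ for each difference in $L^p$, with $p=(D+3)\log N$. By the Markov property and Theorem \ref{t:rig}(i), the first gives at most $C\log N$. By Proposition \ref{p:stab}(i) with $u=(j+2)\tau$ and Lemma \ref{l:smooth}, each of the others gives at most $C\sqrt{\log N}$. Sum these bounds and apply Markov's inequality.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t:law} and \ref{t:rig} in case (C)]
For $t\le T_0+2$ we are in case (B). Otherwise let $J=\lfloor t-T_0-1\rfloor$ and $J_0=(J-N)^+$. Let $\Omega$ be the event that the particles stay in $[-\fr,\fr]$ during $[J_0,J]$. Then $\bP(\Omega^c)\le Ne^{-N}\le Ce^{-N/2}$. On $\Omega$, all the solutions $\mu^j$ with $J_0\le j\le J$ are supported in a fixed interval $[-\fr',\fr']$, and are unchanged if the drift is cut off at $\fr'$.

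Put $W_j=Nd_1(\mu_{j+2}^{j+1},\mu_{j+2}^j)$. Apply Lemma \ref{l:smooth} from time $j$, with $\tau=1$ and the cut-off drift, and integrate over $[-\fr',\fr']$. This gives $\|W_j\mathbf 1_\Omega\|_\psi\le C$. By Proposition \ref{p:stab}(ii), on $\Omega$,
\[
Nd_\infty(\mu_t^J,\mu_t)\le Nd_\infty(\mu_t^{J_0},\mu_t)+C\sum_{j=J_0}^{J-1}e^{-\kappa(t-j)}W_j .
\]
The first term on the right vanishes if $J_0=0$, and otherwise is at most $CNe^{-\kappa N}$ by the same proposition. Hence
\begin{equation}\label{e:old}
\|Nd_\infty(\mu_t^J,\mu_t)\mathbf 1_\Omega\|_\psi\le C .
\end{equation}
Conditionally on $\la(J)\in[-\fr,\fr]^N$, case (B) applies to $\td\mu_t-\mu_t^J$, with elapsed time in $[T_0+1,T_0+2]$. Since $|\pr{\mu_t^J-\mu_t,f}|\le\|f'\|_{L^1}d_\infty(\mu_t^J,\mu_t)$, all the assertions follow from \eqref{e:old}.
\end{proof}

\section{Central limit theorem on all mesoscopic scales}\label{s:clt}

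In this section $t$, $z=E+\ri\eta$ and the initial data may depend on $N$. Put $\varrho=\Im m_t(z)$. Let $\bar t=t$ in case (A), and $\bar t=\min(t,1)$ in cases (B) and (C).

\begin{theorem}\label{t:clt}
Suppose that Assumption \ref{a:main} holds and that, as $N\to\infty$,
\begin{equation}\label{e:cond}
N\eta\varrho\to\infty,\qquad\frac\eta{\bar t\varrho}\to0,\qquad\frac{\eta|m_t'(z)|}\varrho\to0 .
\end{equation}
Then for every fixed real $f$ with $\|f\|_*<\infty$,
\[
\Big\langle\nu_t,f\Big(\frac{\cdot-E}\eta\Big)\Big\rangle\longrightarrow\mathcal N\Big(0,\frac{|f|_{1/2}^2}{2\beta\pi^2}\Big)\qquad\text{in distribution.}
\]
\end{theorem}

\begin{remark}
Under the assumptions of the central limit theorem of \cite{HL}, it is shown in \cite[Section 4.1]{HL} that $\varrho\asymp1$ and $m_t'(z)=O(1/t)$. There \eqref{e:cond} is exactly $N^{-1}\ll\eta\ll t$.

If $t$ and $\varrho$ are bounded below, then \eqref{e:cond} holds for all $N^{-1}\ll\eta\ll1$, with no regularity assumption on the initial data. Indeed, \eqref{e:absq} and Proposition \ref{p:char}(v) give $\partial_s|q|\le-c\omega_s|q|+4L$ on $[t-\sqrt\eta,t]$. Hence $\eta|m_t'(z)|/\varrho=|q(t)|\le C\eta^{c/2}+4L\sqrt\eta\to0$.
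\end{remark}

\subsection{Local flatness of the limit}

In cases (B) and (C) we use the cut-off drift on $[t-\bar t,t]$, as Lemma \ref{l:conf} allows. Let $z_s$ be the characteristic ending at $z$, and let $v=(t-s)\varrho/\eta$ be the rescaled backward time. For fixed $S$, on the window $0\le v\le S$, condition \eqref{e:cond} gives $L(t-s)=o(1)$. Hence $\varrho_s=(1+o(1))\varrho$ and $\eta_s=(1+v+o(1))\eta$ there.

\begin{lemma}\label{l:flat}
For fixed $S$, uniformly in $0\le v\le S$ and in $\zeta$ in compact subsets of $\C_+$,
\[
m_s(E_s+\eta\zeta)=\Re m_s(z_s)+\ri\varrho+o(\varrho),\qquad\eta\,m_s'(E_s+\eta\zeta)=o(\varrho).
\]
\end{lemma}

\begin{proof}
We show by induction that $q_k\to0$ uniformly on every window. For $k=1$ this follows from $q(t)\to0$, the bound $|\dot q|\le2\omega_s|q|+4L$, and Gronwall's inequality. For $k\ge2$, each product in Proposition \ref{p:char}(iii) has a factor of index less than $k$. So $\dot q_k=-k\omega_sq_k+o(\omega_s)$ on any window $v\le S'$, which gives $|q_k|\le((1+v)/(1+S'))^k+o(1)$. As $S'$ is arbitrary, $q_k\to0$.

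The maps $\zeta\mapsto(m_s(E_s+\eta_s\zeta)-\Re m_s(z_s))/\varrho_s$ send $\C_+$ to itself and fix $\ri$, so they form a normal family. Their Taylor series at $\ri$ is $\ri+\sum_kq_k(\zeta-\ri)^k$. Thus every subsequential limit is the constant $\ri$, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{t:clt}}

Theorem \ref{t:law} and the trivial bound give $\|\pr{\nu_s,f}\|_2\le C\|f\|_*$. By scale invariance it suffices to treat a dense class of $f$. We take finite sums
\[
f=\sum_jc_j\vartheta_{\zeta_j},\qquad\zeta_j\in\C_+,\quad c_j\in\R,\quad\sum_jc_j=0 .
\]
To check density, note that a function $g\in C_c^\infty$ is the limit of its Poisson integrals $\pi^{-1}\int g'(y)(\vartheta_{y+\ri\varepsilon}-\vartheta_\ri)\,dy$. These are limits of Riemann sums, because $\zeta\mapsto\vartheta_\zeta-\vartheta_\ri$ is continuous for $\|\cdot\|_*$ by \eqref{e:bump}.

Fix $S$, and let $s_0$ be the time at which $v=S$. Let $z_s^j$ be the characteristic ending at $z^j=E+\eta\zeta_j$. By \eqref{e:char} and Lemma \ref{l:flat},
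\[
z_s^j=E_s+\eta(\zeta_j+\ri v+o(1)),\qquad s_0\le s\le t .
\]
Our statistic equals $\sum_jc_jH_t(z^j)$, and we integrate \eqref{e:dH} over $[s_0,t]$. By Theorem \ref{t:law} and scale invariance, the initial term has $L^2$ norm at most $C\|\sum_jc_j\vartheta_{\ri+\zeta_j/S}\|_*+o(1)$. This tends to zero when $N\to\infty$ and then $S\to\infty$.

The drift terms tend to zero in $L^1$. Those containing $X_s^2/N$ and $X_s'/N$ are $O(1/(N\eta\varrho))$. The term containing $\varphi$ is $O(L(t-s_0))$, and the term containing $m_s'$ is $o(1)$ by Lemma \ref{l:flat}.

It remains to consider the martingale. As in \eqref{e:qv}, replacing $\td\mu_s$ by $\mu_s$ in its quadratic variation costs $O(1/(N\eta\varrho))$ in $L^1$. Formula \eqref{e:PP}, applied to $\mu_s$, and Lemma \ref{l:flat} give
\[
\pr{\mu_s,P_{z_s^j}P_{z_s^l}}=\frac\varrho\eta\Big(\Re\frac{\ri}{\zeta_j-\bar\zeta_l+2\ri v}+o(1)\Big).
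\]
So the quadratic variation over $[s_0,t]$ converges in probability to the constant
\[
\frac1\beta\sum_{j,l}c_jc_l\log\frac{|\zeta_j-\bar\zeta_l+2\ri S|}{|\zeta_j-\bar\zeta_l|}.
\]
By the central limit theorem for continuous martingales, the martingale term converges to a centered Gaussian with this variance. As $S\to\infty$, the variance tends to $\beta^{-1}\cE(\alpha)$, where $\alpha=\sum_jc_j\delta_{\zeta_j}$. Finally, $\int e^{\ri\xi x}f'(x)\,dx=\pi\int e^{\ri\xi\zeta}d\alpha(\zeta)$ for $\xi>0$, so Plancherel's theorem gives $|f|_{1/2}^2=2\pi^2\cE(\alpha)$. This completes the proof. \qed

\end{document}
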